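\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Pty}{\mathsf{p}}
\newcommand{\Rpf}{\mathsf{r}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}

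\begin{document}

\title[Maximal pertinency for arbitrary finite groups]
{Maximal pertinency and isolated quotient singularities
for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
After variables are added, every action of a finite group on a
noetherian PI Artin-Schelter regular algebra deforms to an action of
maximal pertinency. Every finite group, and every Hopf subalgebra of a
triangular semisimple Hopf algebra, therefore gives rise to a
noncommutative isolated quotient singularity.
\end{abstract}

\subjclass[2020]{Primary 16E65, 16W22, Secondary 16S38, 16T05}

\keywords{Artin-Schelter regular algebra, pertinency, graded isolated
singularity, Clifford algebra, reflection number, Hopf algebra action.}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Isolated quotient singularities are rare in commutative algebra. Let
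$\Bbbk$ be an algebraically closed field of characteristic zero, let
$\Bbbk[V]$ be the symmetric algebra on a finite dimensional space $V$,
and let $G\subseteq \mathrm{GL}(V)$ be a finite group without
pseudo-reflections. Then $\Bbbk[V]^G$ is an isolated singularity exactly
when $G$ acts freely on $V\setminus\{0\}$. In that case every abelian
subgroup of $G$ is cyclic and $G$ has at most one involution, so no
nonabelian simple group occurs. The possible groups were listed by
Zassenhaus, Vincent and Wolf, see \cite{Wo}.

This paper concerns the same problem when $\Bbbk[V]$ is replaced by a
noetherian connected graded Artin-Schelter (AS) regular algebra. We show
that the restrictions on $G$ disappear, and that isolated singularities
become the generic case once variables are added. The invariant that
detects them is due to Bao, He and Zhang.

\begin{definition}
\label{def0.1}
Let $H\neq\Bbbk$ be a semisimple Hopf algebra acting homogeneously on a
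noetherian connected graded algebra $R$ of finite GK-dimension. Let
$e\in H$ be the integral with $\varepsilon(e)=1$.
\begin{enumerate}
\item[(1)] \cite[Definition 0.1]{BHZ}
The {\it pertinency} of the action is
$$\Pty(R,H)=\GKdim R-\GKdim (R\# H)/(e).$$
We write $\Pty(R,G)$ if $H=\Bbbk G$.
\item[(2)]
The action has {\it maximal pertinency} if $\Pty(R,H)=\GKdim R$, that
is, if $(R\# H)/(e)$ is finite dimensional.
\end{enumerate}
\end{definition}

Suppose that $R$ is AS regular and Cohen-Macaulay of dimension at least
two. Maximal pertinency implies
$$R\# H\cong\End_{R^H}(R)\qquad\text{and}\qquad
\qgr R^H\cong \qgr R\# H$$
by \cite[Theorems 0.3 and 0.6]{BHZ}. It also implies that $R^H$ is a
{\it graded isolated singularity} in the sense of Ueyama \cite{Ue},
meaning that $\qgr R^H$ has finite global dimension
\cite[Corollary 3.8]{BHZ}. For group actions of pertinency at least two,
the converse is due to Mori and Ueyama \cite[Theorem 3.10]{MU}.

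Ueyama observed that an action can have maximal pertinency without being
free on $R_1\setminus\{0\}$. The best studied examples come from the
cyclic permutation of the variables of the skew polynomial ring
$\Bbbk_{-1}[x_1,\dots,x_n]$. This action has maximal pertinency if $n=2$
\cite{Ue}, if $n=2^a$ \cite[Proposition 5.4]{BHZ}, and if $n=2^ap^b$ for
a prime $p\geq 7$ \cite[Theorem 0.2]{CYZ}. It does not if $3$ or $5$
divides $n$ \cite[Theorem 0.4]{CYZ}. Further examples appear in
\cite{CYZ,GKMW}.

Our main result starts from an arbitrary action on an algebra that
satisfies a polynomial identity (is PI). A {\it quantum polynomial ring}
of dimension $n$ is a noetherian AS regular domain of global dimension
$n$ with Hilbert series $(1-t)^{-n}$.

\begin{theorem}
\label{thm0.2}
Let $S$ be a noetherian PI AS regular algebra of dimension $d\geq 0$.
Let $G\neq 1$ be a finite group acting on $S$ by graded automorphisms,
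not necessarily faithfully. Choose $m\geq 2$ with $m(m-2)\geq d$, and put
$N=2m|G|$. Then there is a flat family $\{R_b\}_{b\in\cU}$ of noetherian
PI AS regular algebras of dimension $d+N$ with faithful graded
$G$-actions, where $\cU$ is a nonempty open subset of an affine space,
such that the following hold.
\begin{enumerate}
\item[(1)]
Each $R_b$ contains $S$ as a $G$-stable graded subalgebra and is free
over $S$.
\item[(2)]
One member is $S\otimes\Bbbk_{-1}[x_1,\dots,x_N]$, where $G$ permutes the
$x_i$ freely. All members are isomorphic as graded $G$-modules. Their
homological determinant is that of the action on $S$.
\item[(3)]
For all $b$ in a dense open subset of $\cU$, every subgroup $K\neq 1$ of
$G$ acts on $R_b$ with maximal pertinency. Hence $R_b^K$ is a graded
isolated singularity.
\item[(4)]
If $S=\Bbbk[V]$, the family can be chosen to consist of quantum
polynomial rings with degree one part $V\oplus(\Bbbk G)^{\oplus 2m}$.
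\end{enumerate}
\end{theorem}

In particular every classical quotient singularity, however large its
singular locus, becomes isolated after stabilization and deformation.
The case $S=\Bbbk$ shows that every finite group occurs. For this last
statement there is also an explicit example of smaller dimension.

\begin{theorem}
\label{thm0.3}
Let $G$ be a group of order $n\geq 2$, and let $\zeta$ be a root of unity
of order $\ell>(n-1)^2$. For $1\neq h\in G$ choose scalars $\lambda(h)$
such that $\lambda(h^{-1})=\lambda(h)^{-1}$ and
$$\lambda(h)=-1\ \text{ if } h^2=1,\qquad
\lambda(h)\in\{\zeta,\zeta^{-1}\}\ \text{ if } h^2\neq 1.$$
Let $R$ be the skew polynomial ring with generators $x_g$, $g\in G$, and
relations
$$x_gx_h=\lambda(g^{-1}h)\,x_hx_g\qquad (g\neq h).$$
Then the action $g(x_h)=x_{gh}$ has trivial homological determinant and
maximal pertinency. Hence $R^G$ is an AS Gorenstein graded isolated
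singularity.
\end{theorem}

Twisting and restriction carry these results over to Hopf algebras.

\begin{theorem}
\label{thm0.4}
Let $L\neq\Bbbk$ be a triangular semisimple Hopf algebra.
\begin{enumerate}
\item[(1)]
$L$ acts faithfully on a PI quantum polynomial ring $R$ in such a way that
every Hopf subalgebra $H\neq\Bbbk$ of $L$ acts with trivial homological
determinant and maximal pertinency. Hence $R^H$ is an AS Gorenstein
graded isolated singularity.
\item[(2)]
Every homogeneous action of $L$ on a noetherian PI AS regular algebra
extends to an action of maximal pertinency on a larger noetherian PI AS
regular algebra.
\end{enumerate}
\end{theorem}

Part (1) applies, for example, to the Kac-Paljutkin algebra and to the
dual of the group algebra of any dihedral group
[Example \ref{ex4.2}].

We next compare the pertinency with the trace functions
$\Tr_R(g,t)=\sum_i\tr(g|_{R_i})t^i$. Let $\Rpf(g)$ be $\GKdim R$ minus
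the order of the pole of $\Tr_R(g,t)$ at $t=1$. The {\it reflection
number} $\Rpf(R,G)$ is the minimum of $\Rpf(g)$ over $g\neq 1$
\cite[Definition 0.8]{BHZ}. The inequality
$$\Pty(R,G)\geq\Rpf(R,G)$$
was proposed in \cite[Conjecture 0.9]{BHZ} and proved by Li and Zhu
\cite[Theorem 1.1]{LZ}. The examples of \cite{CYZ} show that it can be
strict. For Clifford algebras we determine the order of magnitude of the
largest possible gap.

\begin{theorem}
\label{thm0.5}
\begin{enumerate}
\item[(1)]
For every finite group $G\neq 1$ there are actions on quantum polynomial
rings $R$, with $\Rpf(R,G)$ arbitrarily large, such that
$$\Pty(R,G)\geq \frac{\Rpf(R,G)^2}{4|G|^2}.$$
\item[(2)]
If $1\leq r\leq p\leq\min\{n,\,r(r+1)/2\}$, then the group of order two
acts on a quantum polynomial ring of dimension $n$ with reflection
number $r$ and pertinency $p$.
\item[(3)]
Every action of Clifford type {\rm [Definition \ref{def5.1}]} satisfies
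$$\Pty(R,G)\leq \Rpf(R,G)\bigl(\Rpf(R,G)+1\bigr).$$
The actions in parts {\rm (1)} and {\rm (2)} are of this type.
\end{enumerate}
\end{theorem}

We have not been able to prove a bound as in part (3) for all AS regular
algebras, or to extend Theorem \ref{thm0.4} to all semisimple Hopf
algebras. See Question \ref{que5.4}.

The idea behind Theorem \ref{thm0.2} is the following. The group has many
fixed points on the spectrum of the center, and we do not try to remove
them. Instead we place over each point a Clifford algebra that forces
every equivariant module to contain an invariant vector. The number of
new central variables grows linearly with $m$, while the codimension of
the unsuitable quadratic forms grows quadratically. So a general system
of forms is suitable at every point except the origin.

Section \ref{sec1} contains background and a pointwise criterion for
maximal pertinency. The family $\{R_b\}$ is constructed in
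Section \ref{sec2}, and Theorems \ref{thm0.2} and \ref{thm0.3} are proved
in Section \ref{sec3}. Section \ref{sec4} treats Hopf algebras and
Section \ref{sec5} treats reflection numbers.

\section{Preliminaries}
\label{sec1}

The field $\Bbbk$ is algebraically closed of characteristic zero. All AS
regular algebras are connected graded, but they need not be generated in
degree one. Groups are finite, and actions on graded algebras preserve
degrees. Modules over smash products are left modules, and $R\# G$ stands
for $R\#\Bbbk G$. A module $M$ is killed by the ideal $(e)$ if and only if
its space of invariants $eM$ is zero.

We use two known results.

\begin{lemma}
\label{lem1.1}
\cite{SZ}
Let $R$ be a noetherian connected graded PI algebra of finite global
dimension. Then $R$ is an AS regular Cohen-Macaulay domain with
$\GKdim R=\gldim R$. It is a finite module over its center, and the
center is a finitely generated algebra.
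\end{lemma}

\begin{lemma}
\label{lem1.2}
Let $R$ be a noetherian AS regular algebra of global dimension $n$.
\begin{enumerate}
\item[(1)] \cite[Lemma 2.6]{JZ}
For a graded automorphism $g$, the expansion of $\Tr_R(g,t)$ at
$t=\infty$ has leading coefficient $(-1)^n(\hdet g)^{-1}$.
\item[(2)] \cite[Theorem 0.1 and Section 5]{KKZ}
An action of a semisimple Hopf algebra $H$ has trivial homological
determinant if and only if $H$ acts trivially on the one dimensional
space $\Ext^n_R(\Bbbk,\Bbbk)$. In this case $R^H$ is AS Gorenstein.
\end{enumerate}
\end{lemma}

The next lemma was predicted in \cite[Remark 5.6(2)]{BHZ}. The group case
is in \cite{GKMW}.

\begin{lemma}
\label{lem1.3}
In the situation of Definition {\rm\ref{def0.1}}, let $H'\neq\Bbbk$ be a
Hopf subalgebra of $H$. Then $\Pty(R,H')\geq\Pty(R,H)$.
\end{lemma}

\begin{proof}
The Hopf algebra $H'$ is semisimple; let $e'$ be its normalized integral.
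Put
$$B=R\# H,\qquad B'=R\# H',\qquad M'=B'/(e'),\qquad M=B\otimes_{B'}M'.$$
Multiplication gives bijections $H\otimes R\to B$ and
$H'\otimes R\to B'$. Since $ee'=e$, left multiplication by $e$ is an
isomorphism of right $B'$-modules from $e'B'=e'R$ to $eB=eR$. Therefore
$$eM\cong eB\otimes_{B'}M'\cong e'M'=0.$$
As $M$ is generated by one element of degree zero, it is a graded quotient
of $B/(e)$. On the other hand $M\cong H\otimes_{H'}M'$ contains $M'$,
because $H'$ is a direct summand of the right $H'$-module $H$. Thus
$\dim (B'/(e'))_j\leq\dim (B/(e))_j$ for all $j$, and the assertion
follows.
\end{proof}

The following criterion is the usual reduction to stabilizers.

\begin{lemma}
\label{lem1.4}
Let $G$ act on a connected graded algebra $R$. Let $Y\subseteq R$ be a
finite dimensional $G$-stable space of central elements, all of the same
positive degree, such that $R$ is a finite module over $\Bbbk[Y]$. For
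$q\in Y^*$, let $G_q$ be the stabilizer of $q$ and put
$$R(q)=R/(y-q(y)\mid y\in Y).$$
Suppose that, for each $q\neq 0$, every nonzero finite dimensional
$R(q)\# G_q$-module has a nonzero $G_q$-invariant vector. Then
$(R\# G)/(e)$ is finite dimensional.
\end{lemma}

\begin{proof}
The algebra $\overline B=(R\# G)/(e)$ is a finite graded module over
$\Bbbk[Y]^G$, which acts centrally. Suppose $\overline B$ is infinite
dimensional. Then its support contains a maximal ideal $\mathfrak n$
other than the irrelevant one. The module
$M=\overline B/\mathfrak n\overline B$ is nonzero and finite dimensional,
and $eM=0$.

For $q\in Y^*$, let $M_q$ be the space of all $w\in M$ with $yw=q(y)w$
for all $y\in Y$. Some $M_q$ is nonzero, and then $q\neq0$ because $q$
lies over $\mathfrak n$. The space $M_q$ is an $R(q)\# G_q$-module, so it
contains a $G_q$-invariant vector $w\neq 0$. The sum of the eigenspaces
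is direct and $gM_q=M_{gq}$. Hence the component of $\sum_{g\in G}gw$ in
$M_q$ is $|G_q|w\neq 0$. This contradicts $eM=0$.
\end{proof}

\section{Clifford extensions}
\label{sec2}

We construct a family of algebras over an affine space and show that
regularity and maximal pertinency each hold on an open subset.

\begin{setup}
\label{set2.1}
Let $G$ act on a noetherian PI AS regular algebra $S$ of dimension $d$.
\begin{enumerate}
\item[(1)]
Fix $s\geq 1$ and a $G$-stable space $W\subseteq S_{2s}$ of central
elements such that $S$ is a finite module over the subalgebra $C$
generated by $W$. Such a space exists by Lemma \ref{lem1.1}: let $2s$ be
a common multiple of the degrees of a set of homogeneous generators of
the center, and take all central elements of degree $2s$. If
$S=\Bbbk[V]$, we take $s=1$ and $W=S_2$.
\item[(2)]
Let $X=\Spec C$. It is a closed $G$-stable cone of dimension $d$ in $W^*$.
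\item[(3)]
Let $E$ and $F$ be $G$-modules of the same dimension $N$, placed in
degrees $s$ and $2s$ respectively. Put $Y=W\oplus F$ and
$S[F]=S\otimes\Bbbk[F]$.
\item[(4)]
Let $\cB$ be the vector space of $G$-equivariant symmetric bilinear maps
$b:E\times E\to Y$. Write $b_F$ for the $F$-component of $b$.
\end{enumerate}
For $b\in\cB$, let $R_b$ be the quotient of $S[F]\otimes T(E)$ by the
relations
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
uv+vu=2b(u,v)\qquad(u,v\in E),
\end{equation}
where $T(E)$ is the tensor algebra. Then $R_b$ is a connected graded
algebra with a $G$-action.
\end{setup}

\begin{lemma}
\label{lem2.2}
Retain Setup {\rm\ref{set2.1}}.
\begin{enumerate}
\item[(1)]
The ordered square-free monomials in a basis of $E$ form a basis of $R_b$
over $S[F]$ on both sides. The structure constants of the multiplication
and of the $G$-action are polynomial functions of $b$. In particular the
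family is flat.
\item[(2)]
$Y$ is central in $R_b$, and $R_b$ is a finite $\Bbbk[Y]$-module. Hence
$R_b$ is noetherian and PI.
\item[(3)]
$R_b\cong S\otimes\Bbbk[F]\otimes\Lambda(E)$ as graded $G$-modules. Hence
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
\Tr_{R_b}(g,t)=\Tr_S(g,t)\,
\frac{\det(1+t^s g|_E)}{\det(1-t^{2s}g|_F)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathrm{Cl}(b)$ be the Clifford algebra of $b$ over the commutative
ring $\Bbbk[Y]$. It is free over $\Bbbk[Y]$ on the ordered square-free
monomials, and
$$R_b=S[F]\otimes_{\Bbbk[Y]}\mathrm{Cl}(b).$$
Products and translates of monomials are expressed in this basis by
repeated use of \eqref{E2.1.1}. This proves (1) and (2).

Filter $R_b$ by the number of factors from $E$. The associated graded
$G$-module is $S[F]\otimes\Lambda(E)$, and (3) follows from Maschke's
theorem.
\end{proof}

Define
$$\cU=\{b\in\cB\mid b_F(v,v)\neq 0\text{ for all }0\neq v\in E\}.$$
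Its complement is the projection of a closed subset of
$\cB\times\mathbb P(E)$, so $\cU$ is open.

\begin{lemma}
\label{lem2.3}
If $b\in\cU$, then $R_b$ is an AS regular Cohen-Macaulay domain of
dimension $d+N$. If moreover $S=\Bbbk[V]$, then $R_b$ is a quantum
polynomial ring with degree one part $V\oplus E$.
\end{lemma}

\begin{proof}
Write $R=R_b$. Since $E$ and $F$ commute with $S$, the right ideal
$S_{\geq1}R$ is two-sided. The quotient $\overline R=R/S_{\geq 1}R$ is the
Clifford algebra of $b_F$ over $\Bbbk[F]$. In other words, it is the
graded Clifford algebra of $N$ quadratic forms in $N$ variables without a
common nonzero root. Such an algebra has global dimension $N$ by
Aubry-Lemaire \cite{AL} and Le Bruyn \cite{LB}; see also \cite{CV}.

As $R$ is free over $S$, the right $R$-module
$\overline R=\Bbbk\otimes_SR$ has projective dimension at most $d$. By
change of rings,
$$\gldim R=\pd_R\Bbbk\leq\pd_{\overline R}\Bbbk+\pd_R\overline R
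\leq N+d.$$
By Lemma \ref{lem2.2}, $R$ is noetherian and PI of GK-dimension $d+N$. So
Lemma \ref{lem1.1} gives the first assertion. If $S=\Bbbk[V]$, then $s=1$,
and the Hilbert series of $R$ is $(1-t)^{-d-N}$ by \eqref{E2.2.1}.
\end{proof}

In the next lemma we do not assume that $R_b$ is regular.

\begin{lemma}
\label{lem2.4}
The set
$$\cU'=\{b\in\cB\mid (R_b\# G)/(e)\text{ is finite dimensional}\}$$
is open in $\cB$.
\end{lemma}

\begin{proof}
Put $B_b=R_b\# G$, and choose $D$ such that every $B_b$ is generated in
degrees at most $D$. The degree $j$ part of the ideal $(e)$ is the image
of
$$\mu_{b,j}:\bigoplus_{i=0}^j (B_b)_i\otimes(B_b)_{j-i}
\longrightarrow(B_b)_j,\qquad x\otimes y\mapsto xey.$$
By Lemma \ref{lem2.2}(1), this is a map between fixed finite dimensional
spaces whose matrix is polynomial in $b$.

Let $b_1\in\cU'$. Choose $j_0\geq1$ such that $\mu_{b_1,j}$ is surjective
for all $j\geq j_0$. On an open neighborhood of $b_1$, the maps
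$\mu_{b,j}$ with $j_0\leq j<j_0+D$ are all surjective. A product of
generators of total degree at least $j_0$ has an initial subproduct whose
degree lies in this range. So, on this neighborhood, $(e)$ contains
$(B_b)_{\geq j_0}$.
\end{proof}

Since $\cB$ is irreducible, $\cU\cap\cU'$ is dense as soon as $\cU$ and
$\cU'$ are both nonempty. We may therefore look for a point of $\cU'$
among forms for which $R_b$ is not regular.

\section{Proofs of Theorems \ref{thm0.2} and \ref{thm0.3}}
\label{sec3}

The first lemma produces invariant vectors. It is an equivariant version
of the usual argument with creation and annihilation operators.

\begin{lemma}
\label{lem3.1}
Let a finite group $K$ act on an algebra $T$. Suppose that $u,v\in T$
satisfy
$$v\,g(v)+g(v)\,v=0\qquad\text{and}\qquad
v\,g(u)+g(u)\,v=2\delta_{g,1}$$
for all $g\in K$. Then every nonzero $T\# K$-module $M$ has a nonzero
$K$-invariant vector.
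\end{lemma}

\begin{proof}
Applying elements of $K$ to the first relation, we see that the elements
$g(v)$ anticommute and have square zero. So every product of more than
$|K|$ of them vanishes. It follows that
$$M_0=\{w\in M\mid g(v)w=0\text{ for all }g\in K\}$$
is nonzero. It is also $K$-stable. Take $0\neq w\in M_0$ and put
$$w'=\sum_{g\in K}g\cdot(uw)=\sum_{g\in K}g(u)\,(g\cdot w).$$
Then $w'$ is invariant. Since $v$ kills each $g\cdot w$,
$$vw'=\sum_{g\in K}\bigl(2\delta_{g,1}-g(u)v\bigr)(g\cdot w)=2w.$$
Hence $w'\neq0$.
\end{proof}

Call a homomorphism of $K$-modules {\it deficient} if its image has no
submodule isomorphic to $\Bbbk K$.

\begin{lemma}
\label{lem3.2}
Let $a,c\geq1$. The deficient maps form a closed cone of codimension at
least $ac$ in $\Hom_K((\Bbbk K)^{\oplus a},(\Bbbk K)^{\oplus c})$.
\end{lemma}

\begin{proof}
By Schur's lemma, a homomorphism consists of one matrix of size
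$c\delta\times a\delta$ for each simple $K$-module, where $\delta$ is the
dimension of that module. It is deficient if and only if one of these
matrices has rank at most $\delta-1$. The matrices of such rank form a
closed cone of codimension
$$\bigl((a-1)\delta+1\bigr)\bigl((c-1)\delta+1\bigr)\geq ac.$$
The assertion follows.
\end{proof}

\begin{proposition}
\label{pro3.3}
In Setup {\rm\ref{set2.1}}, let $E$ and $F$ be free $\Bbbk G$-modules of
rank $2m$, where $m\geq2$ and $m(m-2)\geq d$. Then $\cU'$ is nonempty.
\end{proposition}

\begin{proof}
Write $E=E'\oplus E''$, where both summands are free of rank $m$. Let
$E_0\subseteq E'$ be the $\Bbbk$-span of a $\Bbbk G$-basis of $E'$. Let
$\cB'$ be the space of all $b\in\cB$ that vanish on $E'\times E'$ and on
$E''\times E''$. Since $E'=\bigoplus_{g\in G}gE_0$, restriction is an
isomorphism
\begin{equation}
\label{E3.3.1}\tag{E3.3.1}
\cB'\cong\Hom_\Bbbk(E_0\otimes E'',Y).
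\end{equation}

Fix a subgroup $K\subseteq G$, of index $j$. Let $Z_K$ be the set of
nonzero $K$-fixed points of the cone $X\times F^*\subseteq Y^*$. As
$\dim (F^*)^K=2mj$, we have
$$\dim Z_K\leq d+2mj.$$
For $q\in Z_K$ and $b\in\cB'$, define
$$f_{q,b}:\bigoplus_{g\in K}gE_0\longrightarrow (E'')^*,
\qquad v\mapsto q(b(v,-)).$$
This map is $K$-linear because $K$ fixes $q$. Its source and target are
free $\Bbbk K$-modules of ranks $m$ and $mj$.

For fixed $q$, the linear map $b\mapsto f_{q,b}$ is onto the space of all
$K$-linear maps between these two modules. Indeed, such a map is
determined by its restriction to $E_0$, and every restriction occurs by
\eqref{E3.3.1}, since $q\neq 0$. By Lemma \ref{lem3.2}, the set
$$\Sigma_K=\{(q,b)\in Z_K\times\cB'\mid f_{q,b}\text{ is deficient}\}$$
is closed in $Z_K\times\cB'$, and its fibers over $Z_K$ have codimension
at least $m^2j$ in $\cB'$. Therefore
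$$\dim\Sigma_K\leq\dim\cB'+d+2mj-m^2j\leq\dim\cB',$$
where the last step uses $m(m-2)j\geq d$. Every nonempty fiber of the
projection $\Sigma_K\to\cB'$ has positive dimension, since it is stable
under scaling of $q$. So the image of $\Sigma_K$ has dimension less than
$\dim\cB'$. As $G$ has finitely many subgroups, we can choose $b\in\cB'$
outside all these images.

We check the hypothesis of Lemma \ref{lem1.4} for $R_b$ and $Y$. Let
$0\neq q\in Y^*$ with $R_b(q)\neq0$, and put $K=G_q$. Every polynomial
relation among the elements of $W$ in $S$ is satisfied by $q$. Thus
$q\in Z_K$, and $f_{q,b}$ is not deficient. Choose $v\in E'$ in the source
of $f_{q,b}$ such that $f_{q,b}(v)$ generates a copy of $\Bbbk K$. Then
the linear forms $q(b(gv,-))$ on $E''$, for $g\in K$, are linearly
independent. So there is $u\in E''$ with $q(b(gv,u))=\delta_{g,1}$ for all
$g\in K$. For $g\in K$ we now have
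$$b(v,gv)=0\qquad\text{and}\qquad
q(b(v,gu))=q(b(g^{-1}v,u))=\delta_{g,1}.$$
By \eqref{E2.1.1}, the images of $u$ and $v$ in $R_b(q)$ satisfy the
hypotheses of Lemma \ref{lem3.1}. Hence $b\in\cU'$ by Lemma \ref{lem1.4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
Take $E$ and $F$ as in Proposition \ref{pro3.3}. Choose bases
$x_1,\dots,x_N$ of $E$ and $z_1,\dots,z_N$ of $F$ that $G$ permutes freely
and in the same way. The form $b_0(x_i,x_j)=\delta_{ij}z_i$ lies in $\cU$,
and
$$R_{b_0}=S\otimes\Bbbk_{-1}[x_1,\dots,x_N],\qquad z_i=x_i^2.$$
In particular $\cU$ is nonempty. By Lemmas \ref{lem2.2} and \ref{lem2.3},
$\{R_b\}_{b\in\cU}$ is a flat family of noetherian PI AS regular algebras
of dimension $d+N$, and (1) and (4) hold. The action is faithful because
it is faithful on $E$.

Since $E\cong F$ as $G$-modules, the fraction in \eqref{E2.2.1} has
leading term $(-1)^Nt^{-sN}$ at $t=\infty$. By Lemma \ref{lem1.2}(1), the
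homological determinants on $R_b$ and on $S$ agree. Together with
Lemma \ref{lem2.2}(3), this proves (2).

By Lemma \ref{lem2.4} and Proposition \ref{pro3.3}, $\cU\cap\cU'$ is dense
and open in $\cU$. For $b$ in this set, $G$ acts on $R_b$ with maximal
pertinency. So does every subgroup $K\neq1$, by Lemma \ref{lem1.3}. The
last assertion of (3) is \cite[Corollary 3.8]{BHZ}.
\end{proof}

For skew polynomial rings we replace Lemma \ref{lem3.1} by a character
estimate.

\begin{proof}[Proof of Theorem \ref{thm0.3}]
The scalar $\lambda(g^{-1}h)$ is unchanged by left translation, so the
action is well defined. Everything is defined over $\mathbb Q(\zeta)$, and
the assertions to be checked are not affected by field extension. We may
therefore assume that $\Bbbk=\mathbb C$.

Let $g\in G$ have order $o$. List the variables cycle by cycle. A monomial
contributes to $\Tr_R(g,t)$ only if its exponents are constant on each
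cycle. For $h=y^{-1}gy$ we have
$\prod_{i=1}^{o-1}\lambda(h^i)=(-1)^{o-1}$. Hence $g$ multiplies
$x_y^ax_{gy}^a\cdots x_{g^{o-1}y}^a$ by $(-1)^{(o-1)a^2}=(-1)^{(o-1)a}$,
and
$$\Tr_R(g,t)=\bigl(1+(-t)^o\bigr)^{-n/o}.$$
The leading coefficient at infinity is $(-1)^n$. So $\hdet g=1$ by
Lemma \ref{lem1.2}(1).

We apply Lemma \ref{lem1.4} to the span $Y$ of the central elements
$x_g^{2\ell}$. Let $0\neq q\in Y^*$, put $K=G_q$, and let $M$ be an
$R(q)\# K$-module of finite dimension $D>0$. Choose $y\in G$ and
$\gamma\in\mathbb C$ with $\gamma^{2\ell}=q(x_y^{2\ell})\neq0$. For
$g\in K$, let $u_g$ be the operator $\gamma^{-1}x_{gy}$ on $M$. These
operators satisfy $u_g^{2\ell}=1$, commute up to roots of unity, and are
permuted under conjugation by $K$. Together with $K$ they generate a
finite group. Choose a Hermitian inner product on $M$ for which this group
is unitary.

Fix $1\neq g\in K$ and put $u=u_1$ and $v=u_g=gug^{-1}$. Then
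$uv=\lambda vu$, where $\lambda=\lambda(y^{-1}gy)$. If $g^2=1$, then
$g(uv)g^{-1}=vu=-uv$. Thus $g$ anticommutes with an invertible operator,
and $\tr_M(g)=0$.

If $g^2\neq1$, then $\lambda$ has order $\ell$. Put $w_i=u^iv^{-i}$ for
$0\leq i<\ell$. Since $uw_iu^{-1}=\lambda^{-i}w_i$, the $w_i$ are pairwise
orthogonal for the inner product $\langle a,a'\rangle=\tr_M(a\,a'^*)$ on
$\End(M)$. Each $w_i$ has squared norm $D$, and so has $g^{-1}$. Moreover
$$\langle w_i,g^{-1}\rangle=\tr_M(w_ig)=\tr_M(u^igu^{-i})=\tr_M(g).$$
Bessel's inequality gives $\ell\,|\tr_M(g)|^2\leq D^2$.

Combining the two cases, we obtain
$$\dim M^K=\frac1{|K|}\sum_{g\in K}\tr_M(g)
\geq\frac{D}{|K|}\Bigl(1-\frac{|K|-1}{\sqrt\ell}\Bigr)>0.$$
So the action has maximal pertinency. The last assertion follows from
Lemma \ref{lem1.2}(2) and \cite[Corollary 3.8]{BHZ}.
\end{proof}

\section{Hopf algebra actions}
\label{sec4}

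Let $L$ be a semisimple Hopf algebra. A {\it twist} for $L$ is an
invertible element $J=J^1\otimes J^2\in L\otimes L$ (summation
understood) such that $(\varepsilon\otimes1)(J)=(1\otimes\varepsilon)(J)=1$
and
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
(\Delta\otimes1)(J)\,(J\otimes1)=(1\otimes\Delta)(J)\,(1\otimes J).
\end{equation}
The Hopf algebra $L^J$ has the same multiplication and counit as $L$, and
has coproduct $\Delta^J(h)=J^{-1}\Delta(h)J$. In particular it has the
same integral $e$. If $R$ is an $L$-module algebra, then the product
$$r*r'=(J^1\cdot r)(J^2\cdot r')$$
defines an $L^J$-module algebra $R_J$. Twisting by $J^{-1}$ undoes both
constructions.

\begin{lemma}
\label{lem4.1}
Let $L\neq\Bbbk$ act on a noetherian PI AS regular algebra $R$.
\begin{enumerate}
\item[(1)]
$R_J$ is a noetherian PI AS regular domain with the same Hilbert series
and the same dimension as $R$.
\item[(2)]
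$\Pty(R_J,L^J)=\Pty(R,L)$.
\item[(3)]
If the $L$-action has trivial homological determinant, then so has the
$L^J$-action.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard isomorphism of graded algebras
$$\theta:R_J\# L^J\longrightarrow B:=R\# L,\qquad
r\# h\mapsto (J^1\cdot r)\# J^2h.$$
It is bijective because $J$ is invertible. It respects products in $R_J$
by \eqref{E4.0.1}, and it respects the commutation rule between $L^J$ and
$R_J$ because $\Delta(h)J=J\Delta^J(h)$. It is the identity in degree
zero, so $\theta(e)=e$.

(1) The algebra $B$ is noetherian and PI, being finite and free over $R$
on both sides. Through $\theta$ it is also free over $R_J$ on both sides.
Hence $R_J$ is noetherian and PI. Since $L$ is semisimple,
$\Ext^i_B(-,-)=\Ext^i_R(-,-)^L$. So the $B$-module $\Bbbk$ has a finite
projective resolution, which is also a projective resolution over $R_J$.
Now apply Lemma \ref{lem1.1}.

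(2) This follows from $\theta(e)=e$.

(3) Let $n=\gldim R$. The isomorphism $\theta$ gives
$$\Ext^n_{R_J}(\Bbbk,\Bbbk)^{L^J}\cong\Ext^n_B(\Bbbk,\Bbbk)
\cong\Ext^n_R(\Bbbk,\Bbbk)^L.$$
The assertion follows from Lemma \ref{lem1.2}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
By a theorem of Etingof and Gelaki \cite{EG2}, there is an isomorphism of
Hopf algebras $L\cong(\Bbbk G)^J$ for some finite group $G$ and some
twist $J$.

(1) Let $R'$ be the algebra attached to $G$ in Theorem \ref{thm0.3}, and
put $R=R'_J$. By Lemma \ref{lem4.1}, $R$ is a PI quantum polynomial ring on
which $L$ acts with trivial homological determinant and maximal
pertinency. The action is faithful since $R_1$ is the regular module. Both
properties pass to $H$, by Lemmas \ref{lem1.2}(2) and \ref{lem1.3}. The
assertion about $R^H$ follows from Lemma \ref{lem1.2}(2) and
\cite[Corollary 3.8]{BHZ}.

(2) Let $L$ act on $S$. By Lemma \ref{lem4.1}(1), $S_{J^{-1}}$ is a
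noetherian PI AS regular algebra with a $G$-action. Theorem \ref{thm0.2}
embeds it equivariantly in some $R_b$ on which $G$ acts with maximal
pertinency. Then $(R_b)_J$ contains $S$ and has the required properties by
Lemma \ref{lem4.1}.
\end{proof}

The following Hopf algebras are covered by Theorem \ref{thm0.4}(1). For a
finite abelian group $A$, we identify the algebra $\Bbbk^A$ of functions
on $A$ with the group algebra of the dual group. We write $\delta_a$ for
the characteristic function of $a\in A$.

\begin{example}
\label{ex4.2}
(1) This construction is taken from \cite{EG1}. Let a group $\Gamma$ act
on $A$, and let $\pi:\Gamma\to A$ be a bijection with
$\pi(gh)=\pi(g)+g\pi(h)$. In the group algebra $\Bbbk^A\#\Gamma$, put
$J=\sum_g\delta_{\pi(g)}\otimes g$. Both sides of \eqref{E4.0.1} equal
$\sum_{g,h}\delta_{\pi(g)}\otimes g\delta_{\pi(h)}\otimes gh$, so $J$ is a
twist. Moreover
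$$\Delta^J(\delta_{\pi(f)})=\sum_{gh=f}\delta_{\pi(g)}\otimes\delta_{\pi(h)}.$$
Thus the dual group algebra $(\Bbbk\Gamma)^*$ is a Hopf subalgebra of a
triangular semisimple Hopf algebra. Every semidirect product
$\Gamma=A_1\rtimes A_2$ of abelian groups has such a bijection, namely the
identity map onto $A=A_1\times A_2$.

(2) Let $A=(\mathbb Z/4)^2$, and let $\sigma$ interchange the two
coordinates. In the group algebra $\Bbbk^A\#\langle\sigma\rangle$, take the
twist $J=\sum_{a,c}i^{a_1c_2}\delta_a\otimes\delta_c$, where $i^2=-1$. Put
$$x=\sum_a(-1)^{a_1}\delta_a,\qquad y=\sum_a(-1)^{a_2}\delta_a,\qquad
z=\sum_a i^{a_1a_2}\delta_a\sigma.$$
Then $x$ and $y$ are commuting group-like involutions, $zx=yz$, $zy=xz$,
and
$$z^2=\tfrac12(1+x+y-xy),\qquad
\Delta^J(z)=\tfrac12(1\otimes1+1\otimes x+y\otimes1-y\otimes x)(z\otimes z).$$
So $x,y,z$ generate a copy of the eight dimensional Kac-Paljutkin algebra.
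\end{example}

\section{Proof of Theorem \ref{thm0.5}}
\label{sec5}

\begin{definition}
\label{def5.1}
A faithful action of $G\neq1$ on $R$ is {\it of Clifford type} if it
arises as follows. Let $U$ be a finite dimensional positively graded
$G$-module and put $P=\Bbbk[U]$. Let $E$ be a finite dimensional
$G$-module placed in degree $s\geq1$. Let $b:E\times E\to P_{2s}$ be an
equivariant symmetric bilinear map such that
\begin{equation}
\label{E5.1.1}\tag{E5.1.1}
b(v,v)\notin (P_{\geq1})^2\qquad\text{for all }0\neq v\in E.
\end{equation}
Then $R$ is the Clifford algebra of $b$ over $P$, with the induced action.
\end{definition}

Faithful linear actions on $\Bbbk[V]$ are of Clifford type, with $E=0$. So
are faithful permutation actions on $\Bbbk_{-1}[x_1,\dots,x_n]$. So is a
faithful action on $R_b$ when $S=\Bbbk[V]$ and $b\in\cU$; here
$U=V\oplus F$.

Fix an action of Clifford type and an element $g\neq1$. For a scalar
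$\lambda$, let $E(\lambda)$ and $U(\lambda)$ be the $\lambda$-eigenspaces
of $g$. Put
$$n_\lambda=\dim E(\lambda),\qquad a_\lambda=\dim U(\lambda),\qquad
a=\sum_{\lambda\neq1}a_\lambda.$$

\begin{lemma}
\label{lem5.2}
With this notation, the following hold.
\begin{enumerate}
\item[(1)]
$n_\lambda\leq a_{\lambda^2}$ for all $\lambda$.
\item[(2)]
$\Rpf(g)=a+n_{-1}$.
\item[(3)]
$\Pty(R,\langle g\rangle)\leq a+a^2+\frac12 n_{-1}(n_{-1}+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reducing $b(v,v)$ modulo $(P_{\geq1})^2$ gives a quadratic map
$E(\lambda)\to U(\lambda^2)$. It has no nonzero root by \eqref{E5.1.1}.
Fewer than $n_\lambda$ quadratic forms in $n_\lambda$ variables always
have a common nonzero root, so $n_\lambda\leq a_{\lambda^2}$.

(2) We have $\GKdim R=\dim U=a+a_1$. As in Lemma \ref{lem2.2}(3),
$$\Tr_R(g,t)=\Tr_P(g,t)\det(1+t^sg|_E).$$
At $t=1$ the first factor has a pole of order $a_1$, and the second has a
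zero of order $n_{-1}\leq a_1$.

(3) Let $\mathfrak a$ be the ideal of $P$ generated by the spaces
$U(\lambda)$ and $b(E(\lambda),E(\lambda^{-1}))$ for all $\lambda\neq1$.
It is generated by at most
$$c=a+\tfrac12n_{-1}(n_{-1}+1)
+\tfrac12\sum_{\lambda\neq\pm1}n_\lambda n_{\lambda^{-1}}$$
homogeneous elements of positive degree. Each $\mu\neq0,1$ has two square
roots, so (1) gives
$$\tfrac12\sum_{\lambda\neq\pm1}n_\lambda n_{\lambda^{-1}}
\leq\sum_{\mu\neq1}a_\mu a_{\mu^{-1}}\leq a^2.$$

Every eigenvector of $g$ in $P$ with eigenvalue different from $1$ lies in
$\mathfrak a$. Hence $b(E(\lambda),E)\subseteq\mathfrak a$ for all
$\lambda\neq1$. Therefore $R$ maps equivariantly onto the Clifford algebra
$\overline R$ of $E(1)$ over $P/\mathfrak a$, on which $g$ acts trivially.
By Krull's height theorem,
$$\GKdim\overline R=\dim P/\mathfrak a\geq\GKdim R-c.$$
Make the left $R$-module $\overline R$ into an
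$R\#\langle g\rangle$-module by letting $\langle g\rangle$ act through a
nontrivial character. This module is cyclic and has no nonzero invariants.
So it is a quotient of $(R\#\langle g\rangle)/(e)$, and
$\Pty(R,\langle g\rangle)\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.5}]
(1) Let $m\geq2$. Apply Theorem \ref{thm0.2} to the trivial action on a
commutative polynomial ring in $d=m(m-2)$ variables. A general member $R$
of the family is a quantum polynomial ring with
$$\Pty(R,G)=m(m-2)+2m|G|\geq m^2.$$
Let $g\neq1$ have order $o$, and put $N=2m|G|$. Then $a=N-N/o$, and
$n_{-1}$ is $N/o$ if $o$ is even and $0$ if $o$ is odd. By
Lemma \ref{lem5.2}(2),
$$\tfrac23N\leq\Rpf(R,G)\leq N.$$
Hence $\Pty(R,G)\geq m^2\geq\Rpf(R,G)^2/(4|G|^2)$, and $\Rpf(R,G)$ tends to
infinity with $m$.

(2) In Setup \ref{set2.1}, let $G=\{1,g\}$ act trivially on
$S=\Bbbk[y_1,\dots,y_{n-r}]$ and on $F=\bigoplus_{i=1}^r\Bbbk z_i$. Let $g$
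act by $-1$ on $E=\bigoplus_{i=1}^r\Bbbk x_i$. By hypothesis
$p-r\leq\binom r2$ and $p-r\leq n-r$. Choose $p-r$ distinct pairs
$i_k<j_k$, and define $b$ by
$$b(x_i,x_i)=z_i,\qquad b(x_{i_k},x_{j_k})=y_k^2\quad(1\leq k\leq p-r),$$
and by $b(x_i,x_j)=0$ for all other pairs $i<j$. Then $b\in\cU$, so $R_b$
is a quantum polynomial ring of dimension $n$. Its reflection number is
$r$ by Lemma \ref{lem5.2}(2). Modulo $e=\frac12(1+g)$ we have $g=-1$, and
therefore
$$(R_b\# G)/(e)\cong R_b/(x_1,\dots,x_r)\cong S/(y_1^2,\dots,y_{p-r}^2).$$
This algebra has GK-dimension $n-p$.

(3) Choose $g\neq1$ with $\Rpf(g)=\Rpf(R,G)$. By Lemmas \ref{lem1.3} and
\ref{lem5.2},
$$\Pty(R,G)\leq\Pty(R,\langle g\rangle)
\leq(a+n_{-1})(a+n_{-1}+1)=\Rpf(g)\bigl(\Rpf(g)+1\bigr).$$
This completes the proof.
\end{proof}

\begin{remark}
\label{rem5.3}
Consider the family used in the proof of Theorem \ref{thm0.5}(1).
\begin{enumerate}
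\item[(1)]
The member $S\otimes\Bbbk_{-1}[x_1,\dots,x_N]$ maps onto $S$, on which $G$
acts trivially. So its pertinency is at most $N$. The general member has
the same trace functions and has pertinency $N+m(m-2)$. Thus the trace
functions do not determine the pertinency, even up to a bounded factor.
\item[(2)]
For fixed $G$, all but $O(\sqrt n)$ of the $n$ generators of a general
member are invariant, and yet its fixed subring is an isolated
singularity. This order of growth is optimal among actions of Clifford
type: by Theorem \ref{thm0.5}(3), maximal pertinency in dimension $n$
forces $\Rpf(R,G)>\sqrt n-1$.
\end{enumerate}
\end{remark}

\begin{question}
\label{que5.4}
\begin{enumerate}
\item[(1)]
Is $\Pty(R,G)$ bounded by a function of $\Rpf(R,G)$ for all noetherian AS
regular algebras $R$?
\item[(2)]
Suppose that a semisimple Hopf algebra $H\neq\Bbbk$ acts inner faithfully
on some noetherian AS regular algebra. Does it act on one with maximal
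pertinency?
\end{enumerate}
\end{question}

\end{document}
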